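\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]

\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\prk{\operatorname{prk}}
\def\lcm{\operatorname{lcm}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
\textbf{Reduced sets and polynomial-time recognition\\ of the spectra of finite simple groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We give a deterministic algorithm that decides whether the divisors of $m$ given integers not exceeding $M$ form the set of element orders of a finite nonabelian simple group, and names the group if they do. It runs in time $m(\log M)^{O(1)}$. The best previous algorithm was quasipolynomial. We also show that the element orders of a simple group $G$ that are maximal under divisibility can be listed in time $(\log|G|)^{O(1)}$ per order on average, and we find the logarithmic asymptotics of their number for classical groups. In contrast, deciding whether one given integer is an element order of $L_n(2)$ is NP-complete.

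\section*{Introduction}

For a finite set $\cM$ of positive integers, we write $\omega(\cM)$ for the set of all divisors of its members and $\mu(\cM)$ for the set of its members that divide no other member. The \emph{spectrum} $\omega(G)$ of a finite group $G$ is the set of its element orders. It is determined by the \emph{minimal spectrum} $\mu(G)=\mu(\omega(G))$. Throughout, simple groups are finite and nonabelian, and are specified by their names in the classification.

Apart from the pairs $\{S_6(2),O_8^+(2)\}$ and $\{O_7(3),O_8^+(3)\}$, nonisomorphic simple groups have different spectra \cite{Iso}. Moreover, for every simple group it is now known whether there are finitely many finite groups with its spectrum, and if so, which they are \cite{GSV}. We consider the corresponding algorithmic problem: given $\cM$, decide whether $\omega(\cM)$ is the spectrum of a simple group.

Buturlakin and Vasil'ev \cite{BV} showed that in polynomial time one can either answer in the negative or reduce the possible spectra to that of a single candidate $G$. Their algorithm does not decide whether $\omega(\cM)=\omega(G)$. Buturlakin \cite{But} carried out this last step in polynomial time for alternating and exceptional groups. For classical groups he obtained the bound $\ell^{O(\sqrt{\log\log\ell})}$, where $\ell$ is the length of the input, and left open whether a polynomial algorithm exists. We prove that it does, and that its running time can be made linear in $|\cM|$.

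\begin{theorem}\label{t:main}
There is a deterministic algorithm that, given a set $\cM$ of $m$ positive integers with largest element $M\ge2$, either outputs a simple group $G$ with $\omega(G)=\omega(\cM)$ or correctly reports that there is none. Its running time is $m(\log M)^{O(1)}$.
\end{theorem}

Nothing is assumed about $\cM$; in particular, it may contain any number of nonmaximal elements. The dependence on $m$ is optimal, since the input has to be read. The problem of generating the minimal spectrum has a similar solution. For classical groups, this too was known only in quasipolynomial time \cite[Theorem 3]{But}.

\begin{theorem}\label{t:gen}
There is a deterministic algorithm that, given the name of a simple group $G$, outputs $\mu(G)$ in time $|\mu(G)|(\log|G|)^{O(1)}$.
\end{theorem}

The method of \cite{But} is to run through the $e^{O(\sqrt n)}$ partitions that parameterize the element orders of a classical group of rank $n$, and to bound $|\mu(G)|$ from below by means of primitive prime divisors. The bound obtained there is $\exp(c\sqrt{n/\log n})$. We also use primitive prime divisors, and we determine the true growth. Let $\prk(G)=n$ if $G$ is one of $L_n(q)$, $U_n(q)$, $S_{2n}(q)$, $O_{2n+1}(q)$, $O^\pm_{2n}(q)$.

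\begin{theorem}\label{t:size}
There are constants $c_{\rm L},c_{\rm S}>0$ such that, for a simple classical group $G$ with $\prk(G)=n\to\infty$,
$$\ln|\mu(G)|=(c+o(1))\sqrt n$$
uniformly in the order of the field. Here $c=c_{\rm L}$ for linear and unitary groups, and $c=c_{\rm S}$ for symplectic and orthogonal groups.
\end{theorem}

Our main tool is the notion of a \emph{reduced set}, roughly, a partition in which no collection of parts can be merged into a common multiple without increasing the sum. Reduced sets are easy to list, and their number equals $|\mu(G)|$ up to a factor polynomial in $n$. This alone gives a polynomial algorithm. For the linear bound, we must also test the inclusion $\cM\subseteq\omega(G)$ one element at a time, and here there is a real obstacle.

\begin{theorem}\label{t:np}
The problem of deciding whether $a\in\omega(L_n(2))$, where $n$ is given in unary and $a$ in binary, is {\rm NP}-complete.
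\end{theorem}

This is consistent with \cite{BV}, where one only needs to know whether a number has the shape of a maximal order. We overcome the obstacle by showing that every membership query reduces in polynomial time to an entry of a precomputed table, which is much smaller than $\mu(G)$.

Running times refer to bit operations on a random access machine. The implied constants are absolute but very large, and we have not tried to optimize the power of $\log M$. The constants in Theorem \ref{t:size} are obtained as limits, not in closed form.

Two of our techniques come from elsewhere. Counting sets of integers by separating small and large prime factors was used for primitive sets by Angelo \cite{Ang} and McNew \cite{McN}. The matching argument in Lemma \ref{l:step} is a form of the crown reduction from parameterized complexity \cite{CFJ}.

Section 1 collects the facts we need about primes and spectra. In Section 2 we introduce and count reduced sets, and in Section 3 we relate them to minimal spectra. Section 4 contains the subroutines of the algorithm. The theorems are proved in Section 5.

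\section{Preliminaries}

Round and square brackets denote greatest common divisors and least common multiples, and $\tau(l)=l^{o(1)}$ is the number of divisors of $l$. The \emph{components} of a positive integer are the maximal prime powers dividing it. We identify the signs $\pm$ with $\pm1$.

\begin{lemma}[Zsigmondy \cite{Zs}]\label{l:zs}
If $a$ and $x$ are integers with $|a|>1$ and $x\ge7$, then $a$ has multiplicative order $x$ modulo some odd prime.
\end{lemma}

\begin{lemma}\label{l:vin}
Every sufficiently large integer $t$ is a sum of three or four distinct primes greater than $t/16$.
\end{lemma}

\begin{proof}
By Vinogradov's theorem with localized summands, a large odd $t$ has $\gg t^2/\log^3t$ representations as a sum of three primes from $(t/4,t/2)$; see \cite[Corollary 1.7]{GT}, applied to the forms $x$, $y$, $t-x-y$. Only $O(t)$ of them have two equal summands. If $t$ is even, first subtract a prime from $(t/16,t/8]$. The other three summands then exceed $7t/32$.
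\end{proof}

For an integer $U\ge2$, call a positive integer \emph{$U$-split} if it can be written as $uv$ with
\begin{equation}\label{e:split}
u\le U^{1/5}\qquad\text{and}\qquad\sum_{e\mid v,\ e>1}\frac1e\le U^{-7}.
\end{equation}
The next lemma is a version of the familiar fact, going back to Erd\H os, that almost all integers have large gaps between consecutive prime factors.

\begin{lemma}\label{l:density}
For all $\eta>0$ and $U_0\ge1$ there are integers $U_1,\dots,U_J$ with $U_i\ge2U_{i-1}$ such that the integers that are $U_i$-split for no $i\ge1$ have upper density less than $\eta$.
\end{lemma}

\begin{proof}
Choose $J$ with $(199/200)^J<\eta/2$. We choose the $U_i$ successively. Put $z_0=1$ and $z_i=U_i^8$, and let $d_i$ be the part of an integer $d$ composed of the primes $r\in(z_{i-1},z_i]$. The condition $d_i\le U_i^{1/10}$ holds on a set of density
$$\prod_{z_{i-1}<r\le z_i}\Bigl(1-\frac1r\Bigr)\sum_u\frac1u,$$
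where $u\le U_i^{1/10}$ runs over the integers with no prime factor up to $z_{i-1}$. For fixed $z_{i-1}$ and $U_i\to\infty$, Mertens' theorem shows that this tends to $e^{-\gamma}/80>1/200$. Take $U_i$ so large that this density exceeds $1/200$, that the $d$ with $d_1\cdots d_{i-1}>U_i^{1/10}$ have upper density less than $\eta/(4J)$, and that $1/U_i<\eta/(4J)$.

The mean value of $\sum_{e\mid d,\,e>z_i}1/e$ over any initial interval is at most $\sum_{e>z_i}e^{-2}\le1/z_i$. Hence this sum exceeds $U_i^{-7}$ on a set of upper density at most $1/U_i$. The conditions $d_i\le U_i^{1/10}$ are independent by the Chinese remainder theorem. So, outside a set of upper density less than $\eta$, there is an $i$ for which $u=d_1\cdots d_i$ and $v=d/u$ satisfy \eqref{e:split} with $U=U_i$.
\end{proof}

Let $G$ be a simple classical group with $\prk(G)=n\ge12$ over a field of order $q$ and characteristic $p$. We distinguish two cases.

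\emph{Case} L: $G=L_n^\varepsilon(q)$, where $L_n^+=L_n$ and $L_n^-=U_n$. Put $\bar q=\varepsilon q$. A \emph{factor} of degree $k\ge1$ is the number $|\bar q^{\,k}-1|$, and its sign is $+$.

\emph{Case} S: $G$ is symplectic or orthogonal. Put $\bar q=q$. A \emph{factor} of degree $k\ge1$ and sign $\sigma=\pm$ is the number $q^k-\sigma$.

\begin{lemma}\label{l:spec}
There is a set $\mathcal E$, computable in time $(n\log q)^{O(1)}$, such that $\omega(G)$ consists of the divisors of the elements of $\mathcal E$ and of the numbers
\begin{equation}\label{e:form}
[g,f_1,\dots,f_k],\qquad k\ge3,
\end{equation}
where $(g,l,\sigma)$ is a triple from Table \ref{tab} and $f_1,\dots,f_k$ are factors whose degrees sum to $l$ and whose signs have product $\sigma$. Every element of $\omega(G)$ divides a power of $p$ times the least common multiple of some factors of total degree at most $n$.
\end{lemma}

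\begin{table}[ht]
\caption{The triples $(g,l,\sigma)$; here $j\ge1$ is arbitrary subject to $l\ge3$.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}\hline
$L_n^\varepsilon(q)$&$(1,n,+)$, $(p^j,n-p^{j-1}-1,+)$\\ \hline
$S_{2n}(q)$, $O_{2n+1}(q)$, $p>2$&$(1,n,\pm)$, $(p^j,n-(p^{j-1}+1)/2,\pm)$\\ \hline
$S_{2n}(q)$, $p=2$&$(1,n,\pm)$, $(2,n-1,\pm)$, $(2^{j+1},n-2^{j-1}-1,\pm)$\\ \hline
$O_{2n}^\varepsilon(q)$, $p>2$&$(1,n,\varepsilon)$, $(p^j,n-(p^{j-1}+3)/2,\pm)$,\\
&$(p(q\pm1),n-2,\varepsilon)$\\ \hline
$O_{2n}^\varepsilon(q)$, $p=2$&$(1,n,\varepsilon)$, $(2,n-2,\pm)$, $(2^{j+1},n-2^{j-1}-2,\pm)$,\\
&$(2(q\pm1),n-2,\varepsilon)$,\\
&$(4(q-1),n-3,\varepsilon)$, $(4(q+1),n-3,-\varepsilon)$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
This restates \cite[Corollary 3]{B08} and \cite[Corollaries 2--4, 6, 8, 9]{B10}, with the corrections in \cite[Lemma 2.3]{Gr}. The set $\mathcal E$ consists of the numbers in those lists that involve at most two factors besides $g$; these include all the entries with denominators. For the triple $(4(q-1),n-3,\varepsilon)$, only factors of sign $-$ are listed in \cite{B10}. Allowing a factor of sign $+$ adds nothing, because $q-1$ divides it and the number then also arises from $(4,n-3,\pm)$.
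\end{proof}

We use three facts from \cite{BV}, numbered as in its arXiv version.

\begin{lemma}\label{l:bv}
$(1)$ {\rm(Theorem 1.)} There is an algorithm, polynomial in $m\log M$, that outputs at most one simple group and, if $\omega(\cM)$ is the spectrum of a simple group, outputs a group with this spectrum.

$(2)$ {\rm(Lemma 1.10.)} For groups $G$ of Lie type of bounded rank, $|\mu(G)|$ is bounded and $\mu(G)$ is computable in time $(\log|G|)^{O(1)}$.

$(3)$ {\rm(Lemma 1.7.)} If $G$ is classical with $\prk(G)=n\ge12$, then $\mu(G)$ contains a number $(q^k\pm1)/c$ with $k\in\{n-1,n\}$ and $1\le c\le n$.
\end{lemma}

\section{Reduced sets}

We define a partial order $\preceq$, a \emph{weight} $w$ and a \emph{sign} $s$ on the positive integers. They depend only on the case.

In case L, $x\preceq d$ means that $x$ divides $d$; we put $w(d)=d$ and $s(d)=1$.

In case S, $x\preceq d$ means that $d/x$ is an odd integer; we put $w(d)=d/(2,d)$ and $s(d)=(-1)^{d+1}$.

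In both cases, $x\preceq d$ implies $w(d)/w(x)=d/x$ and $s(d)=s(x)$. For a finite multiset $A$, let $w(A)$ be the sum of the weights and $s(A)$ the product of the signs of its members, and let $A_N$ consist of its members $x\preceq N$. A multiset $D$ \emph{covers} $A$ if every member of $A$ lies in $A_d$ for some $d\in D$. We say that $D$ \emph{fits} a pair $(W,\sigma)$ if either $w(D)<W$, or $w(D)=W$ and $s(D)=\sigma$.

\begin{defin}
A finite multiset $A$ is reduced if, for every positive integer $N$, either $w(A_N)<w(N)$ or $A_N=\{N\}$. The number of reduced multisets of weight at most $n$ is denoted by $I(n)$.
\end{defin}

A reduced multiset has no repeated members, and its subsets are reduced. Only those $N$ with $w(N)\le w(A)$ need to be checked. Hence backtracking lists the reduced sets of weight at most $n$, spending time $n^{O(1)}$ between consecutive outputs.

\begin{lemma}\label{l:red}
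$(1)$ If $A$ is reduced and $D$ covers $A$, then $w(D)\ge w(A)$, with equality only for $D=A$.

$(2)$ If $D$ fits $(W,\sigma)$, then $D$ is covered by a reduced set that fits $(W,\sigma)$.
\end{lemma}

\begin{proof}
(1) We have $w(A)\le\sum_{d\in D}w(A_d)\le w(D)$. If equality holds, then $A_d=\{d\}$ for all $d\in D$, and each member of $A$ occurs in the sum exactly once.

(2) Among the multisets that cover $D$ and fit $(W,\sigma)$, choose $A$ of least weight and, subject to this, of least size. Suppose that $w(A_N)\ge w(N)$ and $A_N\ne\{N\}$. Then $|A_N|\ge2$, and we replace $A_N$ by $N$. If the weight decreases, we have a contradiction. Otherwise the reciprocals of the integers $N/x$, $x\in A_N$, sum to $1$. In case S these integers are odd, so clearing denominators shows that $|A_N|$ is odd. Thus in both cases $s(A_N)=s(N)$. The replacement preserves weight and sign and decreases the size, again a contradiction.
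\end{proof}

\begin{lemma}\label{l:interval}
Every set of integers contained in an interval $[x,2x)$ is reduced. Hence $I(n)\ge2^{\lfloor\sqrt{n/2}\rfloor}$.
\end{lemma}

\begin{proof}
Let $A$ be such a set and $A_N\neq\varnothing$. The integers $N/y$, $y\in A_N$, lie in $[e,2e)$, where $e$ is the least of them. So the sum $w(A_N)/w(N)$ of their reciprocals is at most $1$, with equality only if $e=1$, that is, $A_N=\{N\}$. For the second claim take $x=\lfloor\sqrt{n/2}\rfloor$.
\end{proof}

\begin{lemma}\label{l:complete}
There is a constant $n_0\ge12$ with the following property. Let $n\ge n_0$, and let $\sigma$ be a sign, equal to $+$ in case {\rm L}. Then there are at least $I(n)/(2n+1)^{26}$ reduced sets $A^*$ such that
\begin{equation}\label{e:full}
w(A^*)=n,\qquad s(A^*)=\sigma,\qquad|A^*|\ge3,\qquad\min A^*\ge7.
\end{equation}
\end{lemma}

\begin{proof}
First, let $B$ be a reduced set with no members less than $7$, and let $r\ge7$ be a prime dividing no member of $B$. Let $d=r$ or, in case S, $d\in\{r,2r\}$. We claim that $B\cup\{d\}$ is reduced. Only those $N$ with $d\preceq N$ need checking. Let $N'$ be obtained from $N$ by removing all factors $r$, so that $B_N=B_{N'}$. If $N=d$, then $N'\le2$ and $B_N$ is empty. Otherwise $w(B_N)+w(d)\le w(N)/r+w(N)/2<w(N)$. This proves the claim.

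Now let $A$ be reduced with $w(A)\le n$. Delete its members less than $7$, and then the $16$ heaviest remaining members (all of them, if there are fewer). Call the result $B$. Put $t=n-w(B)$, and let $u$ be the largest weight in $B$, or $0$ if $B$ is empty. Then $t\ge16u$. At most two integers have any given weight, so also $t\ge n-u(u+1)$. Hence $t\ge\sqrt n$ for large $n$.

By Lemma \ref{l:vin}, $t$ is a sum of three or four distinct primes greater than $t/16\ge u$. For large $n$ they are at least $7$, and they divide no member of $B$. Adjoin them to $B$, doubling one of them in case S if this is needed to obtain the sign $\sigma$. By the claim, the result $A^*$ is reduced, and it satisfies \eqref{e:full}. The sets $A$ and $A^*$ differ in at most $26$ elements of $[1,2n]$, so each $A^*$ arises from at most $(2n+1)^{26}$ sets $A$.
\end{proof}

\begin{lemma}\label{l:asymp}
In each of the cases {\rm L} and {\rm S}, the ratio $\ln I(n)/\sqrt n$ tends to a finite positive limit.
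\end{lemma}

\begin{proof}
For $t>0$ put $Z(t)=\sum_Ae^{-tw(A)}$, the sum being over all reduced sets. It suffices to prove that $t\ln Z(t)$ has a finite limit $\kappa$ as $t\to0$. Indeed, $\kappa>0$ by Lemma \ref{l:interval}, and the Tauberian theorem of Hardy and Ramanujan \cite{HR} then gives $\ln I(n)\sim2\sqrt{\kappa n}$.

Fix $y\ge2$. Write each positive integer as $uv$, where all prime factors of $u$ are at most $y$ (that is, $u$ is $y$-smooth) and all prime factors of $v$ exceed $y$. The integers with a given $v$ form a \emph{class}. Call a set \emph{$y$-reduced} if its intersection with every class is reduced, and let $Z_y(t)\ge Z(t)$ be the analogous sum over such sets. Multiplication by $v$ multiplies weights by $v$, and a set $B$ is reduced if and only if $vB$ is. Therefore
$$Z_y(t)=\prod_vF_y(vt),$$
where $F_y(x)=\sum_Be^{-xw(B)}$ and $B$ runs over the reduced sets of $y$-smooth numbers. The function $\ln F_y$ is nonnegative and decreasing. It is integrable on $(0,\infty)$, since $\ln F_y(x)\le\sum_ue^{-xu/2}$ and $\sum_u1/u<\infty$, where $u$ runs over the $y$-smooth numbers. The numbers $v$ form a periodic set, so comparison with Riemann sums gives
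$$t\ln Z_y(t)\longrightarrow\kappa_y=\prod_{r\le y,\ r\text{ prime}}\Bigl(1-\frac1r\Bigr)\int_0^\infty\ln F_y(x)\,dx .$$

Let $\eta>0$ and $X=1/t\ge1$. Call $d$ \emph{good} if $X/K\le d\le KX$ and, for every power of two $z\ge L$, fewer than $\sqrt z$ divisors of $d$ are at most $z$. For a given $z$, at most $KX(1+\ln z)/\sqrt z$ integers $d\le KX$ violate the last condition. So, choosing first $K$ and then $L$ large in terms of $\eta$, we have
\begin{equation}\label{e:bad}
\sum_{d\text{ not good}}\ln(1+e^{-tw(d)})\le\frac XK+3Xe^{-K/2}+KX\sum_{z=2^i\ge L}\frac{1+\ln z}{\sqrt z}\le\eta X.
\end{equation}

We claim that, for $y$ large in terms of $K$ and $L$, every $y$-reduced set $A$ of good numbers is reduced. Let $w(A_N)\ge w(N)$, and put $d=\max A_N$ and $e=N/d$. Then $|A_N|\ge e$. For $x\in A_N$, the number $N/x$ divides $ed$ and is at most $K^2e$. So it is the product of a divisor of $e$ and a divisor of $d$ not exceeding $K^2e$. Since $d$ is good, $e\le\tau(e)\sqrt{2LK^2e}$. This bounds $e$, and hence all the numbers $N/x$, in terms of $K$ and $L$. For large $y$, the set $A_N$ therefore lies in the class of $N$, and so $A_N=\{N\}$, as claimed.

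The claim and \eqref{e:bad} give $\ln Z(t)\ge\ln Z_y(t)-\eta X$. Thus the lower and upper limits of $t\ln Z(t)$ both lie in $[\kappa_y-\eta,\kappa_y]$. As $\eta$ is arbitrary, the limit exists.
\end{proof}

\section{Reduced sets and the minimal spectrum of a simple group}

Call a classical group $G$ \emph{large} if $\prk(G)=n\ge n_0$. Call the sporadic groups, the Tits group and the remaining groups of Lie type \emph{small}. In the next three lemmas $G$ is large.

Put $b_d=|\bar q^{\,d}-1|$ in case L, and let $b_d$ be the odd part of $q^{w(d)}-s(d)$ in case S. Thus $b_d$ divides a factor of degree $w(d)$ and sign $s(d)$. For a multiset $D$, let $b_D$ be the least common multiple of the $b_d$ with $d\in D$.

\begin{lemma}\label{l:order}
Let $r^j>1$ be a prime power coprime to $p$, and odd in case {\rm S}. Let $x$ be the multiplicative order of $\bar q$ modulo $r^j$. Then $r^j$ divides $b_d$ if and only if $x\preceq d$. In particular, if $D$ covers $A$, then $b_A$ divides $b_D$.
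\end{lemma}

\begin{proof}
This is clear except in case S with $d$ even. There the group of units modulo $r^j$ is cyclic, so $q^{d/2}\equiv-1\pmod{r^j}$ if and only if $x$ divides $d$ but not $d/2$.
\end{proof}

In case S, to \emph{split} a factor $q^{2k}-1$ is to replace it by the two factors $q^k-1$ and $q^k+1$. In any collection of factors, this preserves the total degree and the odd part of the least common multiple, and reverses the product of the signs. The factors that cannot be split are exactly the numbers $q^{w(d)}-s(d)$.

\begin{lemma}\label{l:heads}
In time $(n\log q)^{O(1)}$ one can compute a list $\cH$ of $n^{O(1)}$ triples $(h,W,\sigma)$ with $0\le W\le n$ such that $\omega(G)$ consists of the divisors of the numbers
$$[h,b_D],\qquad(h,W,\sigma)\in\cH,\quad D\text{ fits }(W,\sigma).$$
Every element of $\mu(G)$ is equal to such a number with $D$ reduced.
\end{lemma}

\begin{proof}
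Put $(h,0,+)$ into $\cH$ for each $h\in\mathcal E$. For each triple $(g,l,\sigma')$ from Table \ref{tab} and each collection of three or four factors of total degree $l'\le l$ and product of signs $\sigma''$, add the triple $(h,l-l',\sigma'\sigma'')$, where $h$ is the least common multiple of $g$ and these factors.

Suppose that $D$ fits $(W,\sigma)$ for a triple of the second kind. Take the factors corresponding to the members of $D$, together with $W-w(D)$ factors of degree $1$. We can choose the latter so that the product of all these signs is $\sigma$. Hence $[h,b_D]$ divides a number \eqref{e:form}.

Conversely, consider a number \eqref{e:form}. In case L it equals $[h,b_D]$, where $h=[g,f_1,f_2,f_3]$ and $D$ consists of the degrees of $f_4,\dots,f_k$. In case S, order the factors so that $f_1$ has the largest $2$-part, and split $f_4,\dots,f_k$ repeatedly for as long as possible. If the number of splittings is even, put $h=[g,f_1,f_2,f_3]$. If it is odd, undo the last splitting and include the restored factor in $h$ as a fourth factor. The remaining factors correspond to a multiset $D$ of the required weight and sign. The number \eqref{e:form} equals $[h,b_D]$, since the odd parts agree and both $2$-parts equal that of $h$.

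The last assertion follows from Lemmas \ref{l:red}(2) and \ref{l:order}.
\end{proof}

\begin{lemma}\label{l:count}
We have $I(n)/(2n+1)^{26}\le|\mu(G)|\le n^{O(1)}I(n)$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{l:heads}. For the lower bound, use the last sentence of Lemma \ref{l:spec}, splitting all factors completely in case S. For every $a\in\mu(G)$, this gives a multiset $D(a)$ of weight at most $n$ such that each odd prime divisor of $a$ other than $p$ divides $b_{D(a)}$.

Choose $\sigma$ such that $(1,n,\sigma)$ is in Table \ref{tab}, and let $A^*$ be a reduced set satisfying \eqref{e:full}. By Lemma \ref{l:spec}, $b_{A^*}$ divides some $a\in\mu(G)$. For $x\in A^*$, Lemma \ref{l:zs} gives an odd prime modulo which $\bar q$ has order $x$. This prime divides $a$, and hence $b_{D(a)}$. By Lemma \ref{l:order}, $D(a)$ covers $A^*$. Since $w(D(a))\le n=w(A^*)$, Lemma \ref{l:red}(1) yields $D(a)=A^*$. So different sets $A^*$ give different elements of $\mu(G)$, and Lemma \ref{l:complete} applies.
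\end{proof}

The same idea works for alternating groups. Let $\ell(a)$ be the sum of the components of $a$, increased by $2$ if $a$ is even. Then $a\in\omega(A_n)$ if and only if $\ell(a)\le n$.

\begin{lemma}\label{l:alt}
We have $|\omega(A_n)|\le n^{O(1)}|\mu(A_n)|$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Remove the $16$ largest components of $a\in\omega(A_n)$ (all of them, if there are fewer), obtaining $b$. Let $u$ be the largest component of $b$, or $0$ if $b=1$, and put $t=n-\ell(b)$. Then $t\ge16u$ and $t\ge n-u^2-2$, so $t\ge\sqrt n$. Multiply $b$ by the primes that Lemma \ref{l:vin} provides for $t$. The result $a^*$ has $\ell(a^*)=n$. It lies in $\mu(A_n)$, because $\ell$ strictly increases on passing to a proper multiple. The numbers $a$ and $a^*$ differ in at most $20$ components, so each $a^*$ arises at most $(n+1)^{20}$ times.
\end{proof}

\section{Auxiliary algorithms}

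For a finite set $T$ of positive integers, a \emph{divisor cover} of $T$ is a set $D$ of positive integers such that each element of $T$ divides an element of $D$. Let $\lambda(T)$ be the least possible sum of the elements of such a $D$, and call $D$ \emph{optimal} if it attains this sum.

A positive integer $N$ is \emph{useful} for $T$ if its divisors lying in $T$ sum to at least $N$. The elements of $T$ are useful. So are the elements of every optimal divisor cover, since any other element could be replaced by its divisors from $T$. If $T\subseteq[1,n]$, then useful numbers do not exceed $n^2$.

Fix $n$ and put $X=\sqrt n$. Call $T\subseteq[1,n]$ \emph{thin} if, for every real $x>0$, at most $n/x$ of its elements are greater than or equal to $x$. Equivalently, its $j$-th largest element is at most $n/j$ for all $j$. Subsets of thin sets are thin. A number $N$ has at most $N/x$ divisors that are at least $x$, so $\lambda(T)\le n$ implies that $T$ is thin.

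The following lemma is the key to the linear bound in Theorem \ref{t:main}.

\begin{lemma}\label{l:step}
There is an absolute constant $c_0$ with the following property. For every fixed integer $U\ge2$ there is an algorithm, polynomial in $n$, that given a thin set $T$ finds a subset $T'$ and the number $\lambda(T)-\lambda(T')$, and $T'$ contains at most $c_0XU^{-1/10}$ $U$-split numbers from the interval $[X/\sqrt U,X\sqrt U]$.
\end{lemma}

\begin{proof}
Let $V$ be the set of integers $v\in[X/U,XU]$ satisfying the second inequality in \eqref{e:split}. Their prime divisors are at least $U^7$. Let $V'$ consist of those $v\in V$ that divide no useful number greater than $XU$. (Unless stated otherwise, useful means useful for $T$.) Both sets can be found in polynomial time.

\emph{Step 1. Local problems.} For $v\in V'$, every useful multiple of $v$ has the form $uv$ with $u\le U^2$. We recover $v$ from $uv$ by removing the prime factors up to $U^2$, so distinct elements of $V'$ have no common useful multiple. Let $T_v$ be the set of multiples of $v$ in $T$, and let $H_v$ be the set of elements of $T\setminus T_v$ that divide a useful multiple of $v$. Every element of $H_v$ has the form $u'v/e$ with $u'\le U^2$, $e\mid v$ and $e>1$. Hence
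\begin{equation}\label{e:hub}
\sum_{x\in H_v}x\le U^4\cdot vU^{-7}=\frac v{U^3}\le\frac X{U^2}.
\end{equation}
In particular, the sets $T_v$ are disjoint from each other and from all the sets $H_{v'}$.

An optimal divisor cover of $T_v$ consists of numbers useful for $T_v$. These are multiples of $v$ and are useful for $T$. So all such covers can be found by trying $2^{U^2}$ sets, and $v$ divides $\lambda(T_v)$.

Let $D$ be an optimal divisor cover of $T$, and let $D^v$ be the set of multiples of $v$ in $D$. We claim that $D^v$ is an optimal divisor cover of $T_v$. It is a divisor cover of $T_v$, and all divisors of its elements that belong to $T$ lie in $T_v\cup H_v$. If it were not optimal, its sum would be at least $\lambda(T_v)+v$. By \eqref{e:hub}, replacing $D^v$ by the union of $H_v$ and an optimal divisor cover of $T_v$ would then improve $D$. This proves the claim.

\emph{Step 2. The reduction.} Form a bipartite graph on $V'$ and $\bigcup_vH_v$, joining $v$ to $x\in H_v$ if $x$ divides an element of some optimal divisor cover of $T_v$. Find a maximum matching. Let $C$ consist of the unmatched vertices of $V'$ and the vertices of $V'$ reachable from them by alternating paths. Let $H$ be the set of neighbours of $C$. As there is no augmenting path, every vertex of $H$ is matched to a vertex of $C$. All vertices of $V'\setminus C$ are matched, so \eqref{e:hub} gives
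\begin{equation}\label{e:matched}
|V'\setminus C|\le X/U^2.
\end{equation}
Put $T'=T\setminus(H\cup\bigcup_{v\in C}T_v)$. Then
$$\lambda(T)=\lambda(T')+\sum_{v\in C}\lambda(T_v).$$
To see the inequality $\le$, choose for each $v\in C$ an optimal divisor cover of $T_v$ that contains a multiple of the partner of $v$, if $v$ is matched. Together these also cover $H$. For the inequality $\ge$, let $D$ be optimal for $T$. By Step 1, the sets $D^v$ with $v\in C$ are disjoint and have sums $\lambda(T_v)$. Every element of $T$ dividing an element of $D^v$ lies in $T_v\cup H$. So the rest of $D$ is a divisor cover of $T'$.

\emph{Step 3. The size of $V\setminus V'$.} All implied constants in this step are absolute. Put $f(N)=\sum_{e\mid N}e^{-1/20}$. For every $Y>0$,
\begin{equation}\label{e:moment}
\sum_{N\le Y}f(N)^{15}\le Y\sum_{e_1,\dots,e_{15}}\frac{(e_1\cdots e_{15})^{-1/20}}{[e_1,\dots,e_{15}]}\le Y\sum_{l\ge1}\frac{\tau(l)^{15}}{l^{21/20}}=O(Y).
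\end{equation}
Let $L=2^iU$ with $i\ge0$. We count the pairs $(v,N)$ in which $N\in(XL,2XL]$ is useful and $v\in V$ divides $N$. Since $N/v\le2L^2$, a given $N$ occurs in at most $2L^{1/10}f(N)$ pairs. By \eqref{e:moment}, the numbers $N$ with $f(N)\ge L^{1/10}$ account for
$$O\bigl(L^{1/10}\cdot L^{-14/10}\cdot XL\bigr)=O(XL^{-3/10})$$
pairs. If $f(N)<L^{1/10}$, then
$$\sum_{e\mid N,\ e>L^{1/4}}\frac1e\le L^{-19/80}f(N)<1.$$
As $N$ is useful, it follows that $N=xe$ with $x\in T$ and $e\le L^{1/4}$. Here $x>XL^{3/4}$, so by thinness there are at most $XL^{-3/4}\cdot L^{1/4}$ such $N$. They account for at most $2L^{1/5}\cdot XL^{-1/2}=2XL^{-3/10}$ pairs. Summing over $i$, we get $|V\setminus V'|=O(XU^{-3/10})$.

Finally, let $uv\in T'\cap[X/\sqrt U,X\sqrt U]$ satisfy \eqref{e:split}. Then $v\in V\setminus C$. By Step 3 and \eqref{e:matched}, there are $O(XU^{-3/10})$ choices for $v$, and there are at most $U^{1/5}$ choices for $u$.
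\end{proof}

\begin{lemma}\label{l:table}
After a precomputation that depends only on $n$ and takes time $2^{\sqrt n/2}n^{O(1)}$, the number $\lambda(T)$ can be found for every thin set $T$ in time $n^{O(1)}$.
\end{lemma}

\begin{proof}
For bounded $n$ we use exhaustive search, so let $n$ be large. Put $\delta=10^{-6}$. We tabulate $\lambda$ on the thin sets with at most $\delta X$ elements. Each such set satisfies
$$\sum_{x\in T}\sqrt x\le\sum_{j\le\delta X}\sqrt{n/j}\le S,\qquad\text{where }S=2\delta^{1/2}X^{3/2}.$$
With $\theta=S^{-1/3}$, the number of these sets is therefore at most
$$e^{\theta S}\prod_{x\ge1}\bigl(1+e^{-\theta\sqrt x}\bigr)\le e^{\theta S+2/\theta^2}=e^{3S^{2/3}}\le e^{X/20}\le2^{X/2}.$$
They form a family closed under taking subsets, so they can be listed by backtracking. We fill in the table in order of increasing size, using $\lambda(\varnothing)=0$ and
$$\lambda(T)=\min_N\bigl(N+\lambda(\{x\in T:x\nmid N\})\bigr),$$
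where $N\le n^2$ runs over the numbers with a divisor in $T$. The table is stored in a binary search tree.

Put $K=4/\delta$ and $\eta=\delta/(4K)$. Choose $U_0\ge K^2$ such that $c_0\sum_{i\ge1}(2^iU_0)^{-1/10}\le\delta/4$, and take $U_1,\dots,U_J$ from Lemma \ref{l:density}. All of these are absolute constants. Given a thin set $T$, apply Lemma \ref{l:step} successively with $U=U_1,\dots,U_J$. We obtain a thin subset $T''$ and the number $\lambda(T)-\lambda(T'')$.

At most $2X/K=\delta X/2$ elements of $T''$ lie outside $[X/K,KX]$. Inside this interval, at most $\eta KX=\delta X/4$ integers are $U_i$-split for no $i$, and at most $c_0X\sum_iU_i^{-1/10}\le\delta X/4$ elements of $T''$ are $U_i$-split for some $i$. So $|T''|\le\delta X$, and $\lambda(T'')$ is in the table.
\end{proof}

\begin{lemma}\label{l:member}
Let $G$ be a large classical group with $\prk(G)=n$. After the precomputation of Lemma \ref{l:table}, one can decide whether a given $a$ lies in $\omega(G)$ in time $(n\log(qa))^{O(1)}$.
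\end{lemma}

\begin{proof}
By Lemma \ref{l:heads}, it is enough to decide, for one triple $(h,W,\sigma)\in\cH$, whether $a$ divides $[h,b_D]$ for some $D$ fitting $(W,\sigma)$.

No factorization is needed. For integers $x$ and $y$, the product of the components of $x$ that do not divide $y$ is the part of $x$ composed of the prime divisors of $x/(x,y)$, and it can be found by repeatedly taking greatest common divisors. Let $a'$ be the product of the components of $a$ that do not divide $h$. Then $a$ divides $[h,b_D]$ if and only if $a'$ divides $b_D$. For each $d$ with $w(d)\le n$, compute the product $a_d$ of the components of $a'$ that divide $b_d$. If the least common multiple of the $a_d$ is not $a'$, the answer is negative. Otherwise, by Lemma \ref{l:order},
$$T=\{d:\ w(d)\le n,\ a_d\ne\lcm(a_x:x\preceq d,\ x\ne d)\}$$
is the set of orders of $\bar q$ modulo the components of $a'$, and $a'$ divides $b_D$ if and only if $D$ covers $T$. Some cover of $T$ fits $(W,\sigma)$ if and only if some cover of least weight does.

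In case L, the least weight is $\lambda(T)$ and all signs are $+$. In case S, let $T_i$ be the set of odd $x$ with $2^ix\in T$. Comparable integers have equal $2$-parts, and optimal divisor covers of $T_i$ consist of odd numbers. So the covers of $T$ of least weight are the sets $\bigcup_i2^iD_i$, where $D_i$ is an optimal divisor cover of $T_i$. Since $|D_i|\equiv\lambda(T_i)\pmod2$, they all have
$$\text{weight }\ \sum_{i\ge0}w(2^i)\lambda(T_i)\qquad\text{and sign }\ \prod_{i\ge1}(-1)^{\lambda(T_i)}.$$
The sets whose $\lambda$ we need lie in $[1,n]$. If one of them is not thin, the least weight exceeds $n\ge W$. Otherwise Lemma \ref{l:table} applies.
\end{proof}

The algorithm of \cite{BV} is not claimed to be linear in $m$, so we apply it only to sets of bounded size and find the other candidates directly.

\begin{lemma}\label{l:cand}
In time $m(\log M)^{O(1)}$ one can compute a list of $(\log M)^{O(1)}$ simple groups $G$, each with $\log|G|=(\log M)^{O(1)}$, that contains a group with spectrum $\omega(\cM)$ whenever such a simple group exists.
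\end{lemma}

\begin{proof}
By Lemma \ref{l:bv}(2), there is a constant $c_1$ with $|\mu(G)|\le c_1$ for all small $G$. We find the elements of $\mu(\cM)$ one at a time, by taking the largest remaining element of $\cM$ and deleting its divisors, and we stop after at most $c_1+1$ rounds. If $|\mu(\cM)|\le c_1$, we apply Lemma \ref{l:bv}(1) to $\mu(\cM)$ and list the output if it is small or alternating of degree at most $8$. By \cite{Iso}, this covers the case where $\omega(\cM)$ is the spectrum of a small group.

The product of the odd primes up to $\sqrt n$ lies in $\omega(A_n)$. So $\omega(A_n)=\omega(\cM)$ implies $n=O(\log^2M)$ by Chebyshev's estimate. We list all alternating groups in this range.

Suppose that $G$ is large and $\omega(G)=\omega(\cM)$. Taking factors of degrees $n-2$, $1$, $1$ in \eqref{e:form} gives $M\ge q^{n-2}-1$. Hence $n\log q=O(\log M)$ and $\log|G|=O(\log^2M)$. The least common multiple $E$ of the elements of $\cM$ divides $|G|$. We compute $E$ one element at a time, and list no large group if its length exceeds this bound.

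Since $\mu(G)\subseteq\cM$, Lemma \ref{l:bv}(3) shows that $ca\pm1$ is a power of $p$ for some $a\in\cM$ and some $c=O(\log M)$. For all such $a$ and $c$ and both signs, we test whether $ca\pm1$ is a power of a prime dividing $E$, by extracting roots and using \cite{AKS}. At most $\log_2E$ different primes are found, and $p$ is among them. For each of them, we list all large groups of that characteristic satisfying the above bound on $n\log q$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:size}]
Combine Lemmas \ref{l:asymp} and \ref{l:count}, noting that $I(n)$ depends only on $n$ and on the case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
For small groups, use Lemma \ref{l:bv}(2) and the finitely many remaining spectra. For $G=A_n$, list $\omega(G)$ by backtracking over components, and keep those $a$ with $\ell(ar)>n$ for all primes $r\le n$. Lemma \ref{l:alt} gives the required bound on the time.

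Let $G$ be large. Perform the precomputation of Lemma \ref{l:table}; by Lemma \ref{l:interval}, it takes time $I(n)n^{O(1)}$. List the reduced sets $A$ of weight at most $n$. Form the numbers $a=[h,b_A]$ for all $(h,W,\sigma)\in\cH$ such that $A$ fits $(W,\sigma)$, and remove repetitions by sorting. By Lemma \ref{l:heads}, these numbers lie in $\omega(G)$ and include all of $\mu(G)$.

If $a$ properly divides an element $[h',b_D]$ of $\omega(G)$, then $h'$ or one of the $b_d$, $d\in D$, does not divide $a$. Hence $a\notin\mu(G)$ if and only if $z\nmid a$ and $[a,z]\in\omega(G)$ for some $z$ that is either the first entry of a triple in $\cH$ or a number $b_d$ with $w(d)\le n$. This takes $n^{O(1)}$ applications of Lemma \ref{l:member}. The total time is $I(n)(n\log q)^{O(1)}$, which is $|\mu(G)|(\log|G|)^{O(1)}$ by Lemma \ref{l:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
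By Lemma \ref{l:cand}, it suffices to test the equality $\omega(G)=\omega(\cM)$ in time $m(\log M)^{O(1)}$ for one group $G$ with $\log|G|=(\log M)^{O(1)}$. The equality holds if and only if
$$\mu(G)\subseteq\cM\subseteq\omega(G).$$
For small $G$, the set $\mu(G)$ has bounded size, and both inclusions are checked directly.

Otherwise, start listing the reduced sets of weight at most $n$ if $G$ is large, or the elements of $\omega(G)$ if $G=A_n$. By Lemmas \ref{l:count} and \ref{l:alt}, there is an absolute constant $c$ such that this list has at most $n^c|\mu(G)|$ entries. If more than $n^cm$ entries appear, then $|\mu(G)|>m$, and we stop and reject $G$.

If the listing finishes earlier, then the algorithm of Theorem \ref{t:gen}, including its precomputation, runs in time $m(\log M)^{O(1)}$. We check the first inclusion by sorting. We check the second one element at a time, by Lemma \ref{l:member} if $G$ is large, and by trial division and the function $\ell$ if $G$ is alternating. Each element takes time $(\log M)^{O(1)}$.
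\end{proof}

\begin{proof}[Proof of Theorem \ref{t:np}]
The problem is in NP by Lemma \ref{l:spec}. For a set $T$ with $\min T\ge7$, put $a_T=\lcm(2^x-1:x\in T)$. The odd element orders of $L_n(2)=GL_n(2)$ are the divisors of the numbers $[2^{n_1}-1,\dots,2^{n_k}-1]$ with $n_1+\dots+n_k\le n$. So, by Lemma \ref{l:zs}, $a_T\in\omega(L_n(2))$ if and only if $\lambda(T)\le n$.

We reduce from the NP-complete problem \textsc{Exact Cover by 3-Sets} \cite{GJ}: given a family $\mathcal J$ of three-element subsets of $\{1,\dots,3u\}$, decide whether it contains $u$ pairwise disjoint sets. We may assume that $u$ is large.

Consider Sylvester's sequence $e_1=2$, $e_{i+1}=e_1\cdots e_i+1$. Take the least $k$ for which $E=e_1\cdots e_k\ge u^{16}$. Then $E\le2u^{32}$, $k=O(\log\log u)$, the $e_i$ are pairwise coprime, and $\sum_{i\le k}1/e_i=1-1/E$. Divide $[u^4,2u^4]$ into $u^2$ intervals of length $u^2$. By the prime number theorem, one of them, say $[R,R+u^2]$, contains distinct primes $r_1,\dots,r_{3u}$ not dividing $E$. There is also a prime $t\nmid E$ with $2.4E\le tR^2\le2.6E$; note that $t>2u^4$. For $J\in\mathcal J$ put $v_J=\prod_{l\in J}r_l$, and let
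$$T=\{Etv_J/e_i:\ J\in\mathcal J,\ 1\le i\le k\}\cup\{Er_l:\ 1\le l\le3u\}.$$
All these numbers are bounded by a polynomial in $u$ and can be found in polynomial time, and $|T|<R$.

Define the \emph{gain} of a nonempty $S\subseteq T$ to be $\sum_{x\in S}x-\lcm S$. Then $\sum_{x\in T}x-\lambda(T)$ is the largest total gain of the parts of a partition of $T$. Singletons have gain $0$. Let $|S|\ge2$ and $N=\lcm S$. Suppose that $N$ is divisible by at least four of the primes $r_l$, or that $S$ contains only numbers of the form $Er_l$. Then for each $x\in S$ the quotient $N/x$ is divisible by some $r_l$, so $\sum_{x\in S}x\le|T|N/R<N$, and the gain is negative.

In the remaining case there is a $J\in\mathcal J$ such that $S$ is contained in
$$S_J=\{Etv_J/e_i:1\le i\le k\}\cup\{Er_l:l\in J\},$$
and $N=Etv_J$. The gain is then at most $\sum_{l:\,Er_l\in S}Er_l-tv_J$, with equality for $S=S_J$. Since $tv_J\ge2.4ER$, this is negative unless $S$ contains all three numbers $Er_l$, $l\in J$. In that case it equals $g+O(ER/u^2)$, where $g=3ER-tR^3\in[0.4ER,\,0.6ER]$.

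Thus the parts of positive gain in a partition correspond to pairwise disjoint members of $\mathcal J$. If $\mathcal J$ has $u$ disjoint members, the corresponding sets $S_J$ and singletons give total gain at least $ug-O(ER/u)$. Otherwise every partition has total gain at most $(u-1)g+O(ER/u)$. So for large $u$ and
$$n=\Bigl\lfloor\sum_{x\in T}x-(u-\tfrac12)g\Bigr\rfloor,$$
an exact cover exists if and only if $\lambda(T)\le n$, that is, $a_T\in\omega(L_n(2))$. Both $n$ and the binary length of $a_T$ are at most $\sum_{x\in T}x=u^{O(1)}$, so the reduction is polynomial.
\end{proof}

\end{document}
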